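\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thn}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\mathcal{G}}
\newcommand{\ov}{\overline}

\title{The space of closed subgroups of $\R\times\Z$\\ through a Poisson integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haettel showed that the Chabauty space of $\R\times\Z$ consists of a sequence of cones, converging to a segment and attached to the Hawaiian earring. We give a short proof by writing down the homeomorphism. The angular coordinate on the cones is the Poisson integral of an increasing function that jumps at every rational.
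\end{abstract}

The closed subgroups of a locally compact group $G$ form a compact space $\Ch(G)$ under the \emph{Chabauty topology} (see \cite{chabauty}, and \cite{harpe} for a survey). This note gives a short proof of Haettel's description \cite{haettel} of $\Ch(\R\times\Z)$.

\medskip

Few of these spaces are known completely. Hubbard and Pourezza identified $\Ch(\R^2)$ with the $4$-sphere \cite{pourezza}, and Bridson, de la Harpe and Kleptsyn treated the Heisenberg group \cite{bhk}. For $\R\times\Z$, the difficulty is that the limit of a degenerating sequence of lattices depends on the angle at which its parameters approach a rational boundary point. All these points must be blown up at once, and one must show that the result is still a disc. Haettel\footnote{Our comparisons refer to the preprint of May 2009.} builds an auxiliary quotient of a subspace of $[0,\infty]\times\R\times\mathbb{P}^1(\R)^{\Q}$, proves that it is compact and metrizable, and recognizes it by matching infinitely many half-discs with infinitely many discs. Baik and Clavier \cite{bc} study the dual group $\C^*$, which has the same Chabauty space (see \cite{cornulier}). They compute the limits of sequences and describe the blow-ups through pictures. Here the blow-up is performed by a single integral, formula \eqref{eq:F}, whose required properties follow from monotonicity and bounded convergence.

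\medskip

Section~1 expresses the topology through distance functions. Section~2 lists the subgroups, parametrizes one closed cone, and obtains the other cones from it by dilation.

\medskip

Put $\N^*=\{1,2,\dots\}$. The \emph{Hawaiian earring} $A\subset\C$ is the union, over $b\in\N^*$, of the circles $A_b$ with centre $1/b$ and radius $1/b$. Replace each rational point $a/b$ of $\R/\Z$, written in lowest terms, by an interval. This gives a circle again. Let $g$ be the loop on this circle that goes once around $A_b$ on the interval of $a/b$, and stays at $0$ outside these intervals. Take closed cones $\ov{C_1},\ov{C_2},\dots$ over the circle, converging along their generators to a segment $I=[0,\infty]$. Attach the base of $\ov{C_n}$ to $A$ by the loop $g/n$, and attach $0\in I$ to $0\in A$. Thus the base of $\ov{C_n}$ goes $\varphi(b)$ times around $A_{nb}$, where $\varphi$ is Euler's function, and around no other circle. Formal definitions are in \S\ref{sec:cone} and \S\ref{sec:glue}.

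\begin{thn}[Haettel]
The space obtained by attaching the cones $\ov{C_n}$ and their limit segment $I$ to $A$ in this way is homeomorphic to $\Ch(\R\times\Z)$.
\end{thn}

We end by recovering Haettel's corollary that the fundamental group is uncountable. (The journal version of \cite{haettel} shows further that this group contains a copy of $\pi_1(A)$. We do not reprove that refinement.)

\medskip

The model, the parameters for subgroups, the limits in Lemma~\ref{lem:lattice} and the Mayer--Vietoris argument of \S\ref{sec:pi1} are Haettel's. For these limits, see also \cite{bc}. The use of distance functions goes back to Wijsman (see \cite{beer}), and the staircase function $f$ to B\"ohmer \cite{bohmer}. The behaviour of a Poisson integral at a jump is classical, and extending a monotone function by averaging is the idea of the Beurling--Ahlfors extension \cite{ba}. Our contribution is to use such an average as a coordinate on the space of lattices. The only fact about the Chabauty topology that we quote is its compactness.

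\section{Preliminaries}

\subsection{Definitions}

Write $\Ch=\Ch(\R\times\Z)$. Its topology is generated by the sets
\[
O_K=\{H: H\cap K=\emptyset\},\qquad O'_U=\{H: H\cap U\neq\emptyset\},
\]
for $K$ compact and $U$ open in $\R\times\Z$, and $\Ch$ is compact \cite[Chap.~VIII, \S5]{bourbaki}. For $(x,m)\in\R\times\Z$, put
\[
d_{x,m}(H)=\inf\{|x-y| : (y,m)\in H\}\in[0,\infty],
\]
with $\inf\emptyset=\infty$.

\begin{pro}\label{pro:dist}
The functions $d_{x,m}$ embed $\Ch$ in $[0,\infty]^{\R\times\Z}$. Hence $\Ch$ is Hausdorff, and both convergence in $\Ch$ and continuity of maps to $\Ch$ can be tested on each $d_{x,m}$ separately.
\end{pro}

\begin{proof}
For $0\le r<\infty$, the set $\{d_{x,m}<r\}$ is $O'_U$ with $U=\{(y,m):|x-y|<r\}$, and the set $\{d_{x,m}>r\}$ is $O_K$ with $K=\{(y,m):|x-y|\le r\}$. So $d_{x,m}$ is continuous. These functions determine $H$, which is the set of $(x,m)$ with $d_{x,m}(H)=0$. A continuous injection of a compact space into a Hausdorff space is an embedding.
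\end{proof}

\subsection{An example}\label{sec:example}

The closed subgroups of $\R$ are the groups $\frac1\alpha\Z$ for $\alpha\in[0,\infty]$, where $\frac10\Z$ means $\{0\}$ and $\frac1\infty\Z$ means $\R$. Put $S_\alpha=\frac1\alpha\Z\times\{0\}$, and let $\|\cdot\|$ denote the distance to the nearest integer. For $0<\alpha<\infty$ we have $d_{x,0}(S_\alpha)=\|\alpha x\|/\alpha$. This equals $|x|$ for small $\alpha$ and is at most $1/(2\alpha)$. Therefore $d_{x,0}(S_\alpha)$ is a continuous function of $\alpha\in[0,\infty]$.

\section{The group $\R\times\Z$}

\subsection{The list of closed subgroups}

\begin{pro}\label{pro:list}
Every closed subgroup of $\R\times\Z$ occurs exactly once in the following list, where $n$ ranges over $\N^*$:
\begin{enumerate}
\item $S_\alpha$, for $0<\alpha\le\infty$;
\item the trivial group, and $\Z(y,n)$ for $y\in\R$;
\item $L_n(\alpha,\beta)=\Z(\frac1\alpha,0)+\Z(\frac\beta\alpha,n)$, for $0<\alpha<\infty$ and $\beta\in\R/\Z$;
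\item $\R\times n\Z$.
\end{enumerate}
\end{pro}

\begin{proof}
A closed subgroup $H$ meets $\R\times\{0\}$ in $S_\alpha$ for a unique $\alpha\in[0,\infty]$. If the projection of $H$ to $\Z$ is trivial, then $H=S_\alpha$. Otherwise the projection is $n\Z$ for a unique $n\in\N^*$, and $H=S_\alpha+\Z(y,n)$ with $y$ unique modulo $\frac1\alpha\Z$. The cases $\alpha=0$, $0<\alpha<\infty$ and $\alpha=\infty$ give items 2, 3 and 4.
\end{proof}

\subsection{The Hawaiian earring}

Parametrize $A_b$ by $z_b(\theta)=\frac1b(1+e^{2i\theta})$ for $|\theta|\le\frac\pi2$, so that $z_b(\pm\frac\pi2)=0$. Define $\psi:A\to\Ch$ by
\[
\psi(0)=\{0\},\qquad \psi(z_b(\theta))=\Z(b\tan\theta,b)\quad\text{for }|\theta|<\tfrac\pi2 .
\]
Writing $nH=\{nv:v\in H\}$, we have $\psi(z/n)=n\psi(z)$ for $n\in\N^*$. With the convention $\tan(\pm\frac\pi2)=\pm\infty$, we have for all $|\theta|\le\frac\pi2$
\begin{equation}\label{eq:cyclic}
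d_{x,m}\bigl(\psi(z_b(\theta))\bigr)=
\begin{cases}
|x| & \text{if } m=0,\\
|m\tan\theta-x| & \text{if } m\ne0 \text{ and } b\mid m,\\
\infty & \text{if } b\nmid m.
\end{cases}
\end{equation}

\begin{pro}\label{pro:earring}
The map $\psi$ is a continuous bijection from $A$ onto the set of groups in item 2 of Proposition~\ref{pro:list}.
\end{pro}

\begin{proof}
Bijectivity is immediate, and $d_{x,0}\circ\psi$ is constant. For $m\neq0$, the function $d_{x,m}\circ\psi$ is continuous on each of the finitely many circles $A_b$ with $b\mid m$. It is constant on the union of the other circles, which is closed. So it is continuous on $A$.
\end{proof}

\subsection{The lattices}

Write $L=L_1$. The points of $L(\alpha,\beta)$ at height $m$ form the set $\frac1\alpha(m\beta+\Z)$, so
\begin{equation}\label{eq:lattice}
d_{x,m}\bigl(L(\alpha,\beta)\bigr)=\frac{\|m\beta-\alpha x\|}{\alpha}\le\frac1{2\alpha}.
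\end{equation}
Hence $L$ is continuous on $\R_{>0}\times\R$, and $L(\alpha,\beta)\to\R\times\Z$ as $\alpha\to\infty$, however $\beta$ varies. It remains to let $\alpha$ tend to $0$.

Let $\beta\in\R$ and $|\theta|\le\frac\pi2$. We say that a sequence $(\alpha_k,\beta_k)$ in $\R_{>0}\times\R$ \emph{approaches $\beta$ at angle $\theta$} if
\[
\alpha_k\to0,\qquad \beta_k\to\beta,\qquad s_k:=\frac{\beta_k-\beta}{\alpha_k}\to\tan\theta\ \text{ in }[-\infty,\infty].
\]
Put $\gamma(\beta,\theta)=z_b(\theta)$ if $\beta$ is rational with reduced denominator $b$, and $\gamma(\beta,\theta)=0$ if $\beta$ is irrational.

\begin{lem}\label{lem:lattice}
If $(\alpha_k,\beta_k)$ approaches $\beta$ at angle $\theta$, then $L(\alpha_k,\beta_k)\to\psi(\gamma(\beta,\theta))$.
\end{lem}

\begin{proof}
Fix $(x,m)$ and consider $\|m\beta_k-\alpha_kx\|/\alpha_k$. If $m\beta\notin\Z$, the numerator has a positive limit, so the quotient tends to $\infty$. If $m\beta\in\Z$, then $m\beta_k-\alpha_kx$ differs from this integer by $\alpha_k(ms_k-x)$, which tends to $0$. So the quotient equals $|ms_k-x|$ for large $k$. Its limit is $|x|$ if $m=0$, and $|m\tan\theta-x|$ otherwise. For rational $\beta$ these limits are the values \eqref{eq:cyclic}. For irrational $\beta$ they are the values of $d_{x,m}$ at the trivial group.
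\end{proof}

\subsection{Parametrization of one closed cone}\label{sec:cone}

We first construct the blown-up circle. Put
\[
f(x)=\sum_{b\ge1}\frac{\lfloor bx\rfloor}{2^{b+1}},\qquad
p(x)=f(x)-x=\sum_{b\ge1}\frac{\lfloor bx\rfloor-bx}{2^{b+1}} .
\]
The second series converges uniformly, so $p$ is bounded, $1$-periodic and continuous at every irrational. The function $f$ is a sum of nondecreasing functions and jumps at every rational, so it is strictly increasing. It follows that the intervals $J_\beta=[f(\beta^-),f(\beta^+)]$, for $\beta\in\R$, are pairwise disjoint and ordered like their indices. They cover $\R$, since $t\in J_\beta$ for $\beta=\sup\{x:f(x)\le t\}$. Moreover $J_{\beta+1}=J_\beta+1$, and $J_\beta$ is a point exactly when $\beta$ is irrational. Parametrize $J_\beta$ by
\[
h(\beta,\theta)=\Bigl(\frac12-\frac\theta\pi\Bigr)f(\beta^-)+\Bigl(\frac12+\frac\theta\pi\Bigr)f(\beta^+),\qquad|\theta|\le\frac\pi2 .
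\]
The number $h(\beta,\theta)$ determines $\beta$, and also $\theta$ when $\beta$ is rational. So the formula
\begin{equation}\label{eq:g}
g\bigl(h(\beta,\theta)\bigr)=\gamma(\beta,\theta)
\end{equation}
defines a $1$-periodic map on $\R$, that is, a map $g:\R/\Z\to A$. This is the loop of the introduction. It is continuous: keeping $g$ on the intervals $J_{a/b}$ with $b\le N$ and replacing it by $0$ elsewhere gives a continuous map within $2/N$ of $g$.

We now come to the main step. For $0<\alpha<\infty$ and $\beta\in\R$, set
\begin{equation}\label{eq:F}
F_\alpha(\beta)=\beta+\frac1\pi\int_{-\pi/2}^{\pi/2}p(\beta+\alpha\tan u)\,du .
\end{equation}
This is the Poisson integral of $f$ at the point $\beta+i\alpha$, with the linear part of $f$ taken outside the integral.

\begin{lem}\label{lem:poisson}
\begin{enumerate}
\item The function $(\alpha,\beta)\mapsto F_\alpha(\beta)$ is continuous, and each $F_\alpha$ induces a homeomorphism of $\R/\Z$.
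\item If $(\alpha_k,\beta_k)$ approaches $\beta$ at angle $\theta$, then $F_{\alpha_k}(\beta_k)\to h(\beta,\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. For given $(\alpha,\beta)$, the function $p$ is continuous at $\beta+\alpha\tan u$ for all but countably many $u$. Bounded convergence gives the continuity of $F$. Clearly $F_\alpha(\beta+1)=F_\alpha(\beta)+1$, and for $\beta<\beta'$ we have
\[
F_\alpha(\beta')-F_\alpha(\beta)=\frac1\pi\int_{-\pi/2}^{\pi/2}\bigl(f(\beta'+\alpha\tan u)-f(\beta+\alpha\tan u)\bigr)\,du>0 .
\]

2. Fix $u$ with $|u|<\frac\pi2$. The point $\beta_k+\alpha_k\tan u=\beta+\alpha_k(s_k+\tan u)$ tends to $\beta$. It does so from the left if $u<-\theta$, and from the right if $u>-\theta$. Thus the integrand in \eqref{eq:F} tends to $p(\beta^-)$ on an interval of length $\frac\pi2-\theta$, and to $p(\beta^+)$ on an interval of length $\frac\pi2+\theta$. Since $\beta+p(\beta^\pm)=f(\beta^\pm)$, bounded convergence gives the limit $h(\beta,\theta)$.
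\end{proof}

\begin{pro}\label{pro:cone}
The map $\Psi:[0,\infty]\times\R/\Z\to\Ch$ defined by
\[
\Psi(\alpha,t)=
\begin{cases}
\psi(g(t)) & \text{if }\alpha=0,\\
L\bigl(\alpha,F_\alpha^{-1}(t)\bigr) & \text{if }0<\alpha<\infty,\\
\R\times\Z & \text{if }\alpha=\infty
\end{cases}
\]
is continuous.
\end{pro}

\begin{proof}
It suffices to show that every sequence $(\alpha_k,t_k)\to(\alpha,t)$ has a subsequence along which $\Psi(\alpha_k,t_k)\to\Psi(\alpha,t)$. Since $\Psi$ is continuous on each of the two boundary circles, we may assume that $0<\alpha_k<\infty$. Write $t_k=F_{\alpha_k}(\beta_k)\bmod1$ with $\beta_k\in[0,1]$, so that $\Psi(\alpha_k,t_k)=L(\alpha_k,\beta_k)$. Pass to a subsequence with $\beta_k\to\beta$.

If $\alpha=\infty$, the claim follows from \eqref{eq:lattice}. If $0<\alpha<\infty$, it follows from the continuity of $F$ and $L$, because then $t=F_\alpha(\beta)\bmod1$. If $\alpha=0$, the compactness of $[-\infty,\infty]$ gives a further subsequence approaching $\beta$ at some angle $\theta$. Then $t=h(\beta,\theta)\bmod1$ by Lemma~\ref{lem:poisson}. By Lemma~\ref{lem:lattice} and \eqref{eq:g},
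\[
L(\alpha_k,\beta_k)\longrightarrow\psi(\gamma(\beta,\theta))=\psi(g(t)).\qedhere
\]
\end{proof}

\subsection{Gluing the cones}\label{sec:glue}

Let $\ov\N=\N^*\cup\{\infty\}$ be the one-point compactification of $\N^*$, and put
\[
X=\ov\N\times[0,\infty]\times\R/\Z .
\]
Let $C_\infty$ be the quotient of $X$ that forgets the coordinate $t$ of $(n,\alpha,t)$ whenever $n=\infty$ or $\alpha=\infty$. Its layer of index $n<\infty$ is the cone $\ov{C_n}$, and its layer of index $\infty$ is the segment $I$. On the subset $\{\alpha=0\}$, define a continuous map to $A$ by
\[
g_\infty(n,0,t)=g(t)/n,\qquad\text{where } g(t)/\infty=0 .
\]
The adjunction space $M=C_\infty\cup_{g_\infty}A$ is the quotient of $C_\infty\sqcup A$ that identifies each point $(n,0,t)$ with its image under $g_\infty$. Define $\Phi:X\to\Ch$ by
\[
\Phi(n,\alpha,t)=n\,\Psi(n\alpha,t)\quad\text{for }n<\infty,\qquad\Phi(\infty,\alpha,t)=S_\alpha .
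\]

\begin{thm}\label{thm:main}
The maps $\Phi$ and $\psi$ induce a homeomorphism from $C_\infty\cup_{g_\infty}A$ onto $\Ch(\R\times\Z)$.
\end{thm}

\begin{proof}
We have $n\psi(z)=\psi(z/n)$ and $nL(n\alpha,\beta)=L_n(\alpha,\beta)$. So, for $n<\infty$,
\begin{equation}\label{eq:Phi}
\Phi(n,\alpha,t)=
\begin{cases}
\psi(g(t)/n) & \text{if }\alpha=0,\\
L_n\bigl(\alpha,F_{n\alpha}^{-1}(t)\bigr) & \text{if }0<\alpha<\infty,\\
\R\times n\Z & \text{if }\alpha=\infty.
\end{cases}
\end{equation}

We check that $\Phi$ is continuous. For every $n\in\ov\N$, the group $\Phi(n,\alpha,t)$ meets $\R\times\{0\}$ in $S_\alpha$. Hence $d_{x,0}\circ\Phi$ is continuous by \S\ref{sec:example}. For $m\ne0$, the function $d_{x,m}\circ\Phi$ equals $\infty$ outside the finitely many open and closed layers of $X$ whose index $n\in\N^*$ divides $m$. On such a layer it equals $n\,d_{x/n,m/n}(\Psi(n\alpha,t))$, which is continuous by Proposition~\ref{pro:cone}.

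By \eqref{eq:Phi} and the equality $S_0=\psi(0)$, the maps $\Phi$ and $\psi$ respect the identifications. They therefore induce a continuous map $M\to\Ch$. The set $M$ is the disjoint union of four parts: the segment $I\setminus\{0\}$, the earring $A$, the cones without their bases and vertices, and the vertices. By Proposition~\ref{pro:earring}, formula \eqref{eq:Phi} and the bijectivity of each $F_{n\alpha}$, these parts are sent bijectively onto items 1, 2, 3 and 4 of Proposition~\ref{pro:list}. So we have a continuous bijection from $M$, a quotient of the compact space $X\sqcup A$, onto the Hausdorff space $\Ch$. It is a homeomorphism.
\end{proof}

\begin{rmq}
The space $M$ is exactly the model of \cite{haettel}, with $\ov\N$ standing for $\Ch(\Z)$. There the blown-up circle $R$ is the quotient, under integer translations of $\beta$, of the lexicographically ordered set of pairs $(\beta,\theta)$ with $|\theta|\le\frac\pi2$ and with $\theta=\frac\pi2$ for irrational $\beta$. The attaching loop is $\gamma\circ\xi$, for any homeomorphism $\xi:\R/\Z\to R$. Our map $h$ is an increasing bijection from this ordered set onto $\R$ and commutes with integer translations, so $g$ corresponds to the choice $\xi=h^{-1}$. Any other choice replaces $g$ by $g\circ\sigma$ for a homeomorphism $\sigma$ of $\R/\Z$. The map $(n,\alpha,t)\mapsto(n,\alpha,\sigma(t))$, together with the identity of $A$, then identifies the two adjunction spaces.
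\end{rmq}

\subsection{The fundamental group}\label{sec:pi1}

\begin{cor}[Haettel]
The groups $H_1(\Ch;\Z)$ and $\pi_1(\Ch)$ are uncountable.
\end{cor}

\begin{proof}
The coordinate $\alpha$, extended by $0$ on $A$, is continuous on $M$. Cover $M$ by the open sets $U=\{\alpha<\infty\}$ and $V=\{\alpha>0\}$.

The formula $(n,\alpha,t)\mapsto g(t)/n$ gives a retraction of $U$ onto $A$, so $H_1(A)$ injects into $H_1(U)$. Recording the degree of a loop on each circle $A_b$ maps $H_1(A)$ onto $\prod_{b\ge1}\Z$, because any sequence of degrees is realized by an infinite concatenation of loops (see \cite[Example~1.25]{hatcher}). Hence $H_1(U)$ is uncountable.

The coordinate $n$ is continuous on $U\cap V$, so it is constant along paths there. The path components of $U\cap V$ are thus countably many open cylinders and one interval, and $H_1(U\cap V)$ is countable. By the Mayer--Vietoris sequence, the kernel of $H_1(U)\to H_1(M)$ lies in the image of $H_1(U\cap V)$. So $H_1(M)$ is uncountable. Finally, decreasing $\alpha$ joins every point of $M$ to $A$. Hence $M$ is path-connected and $\pi_1(M)$ surjects onto $H_1(M)$.
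\end{proof}

\end{document}
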